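\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\D}{\mathscr{D}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PG}{\mathrm{PG}}

\title{Grid-imprimitive block-transitive designs:\\ short proofs in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2024 Alavi, Amarra, Daneshkhah, Devillers and Praeger determined when the images of a subset of an $s$-dimensional grid, under the natural direct product of symmetric groups, form a $2$-design. They used their criterion to build infinitely many block-transitive examples with $s=3$ and one with $s=4$. We prove the criterion by one double count and the choice of a maximal counterexample. We then replace their constructions by a classical difference set, which gives infinitely many examples for every $s$. A single equation of the criterion also shows that, for $s\geq3$, no group preserving the grid is flag-transitive on a $2$-design.

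\medskip\noindent
\emph{Mathematics Subject Classification:}\quad 05B05; 05B10; 05B25; 20B25
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Delandtsheer and Doyen~\cite{DD}, a $2$-design with a block-transitive, point-imprimitive automorphism group has its number of points bounded in terms of its block size. Cameron and Praeger~\cite{CP93} showed how to obtain such designs from the full stabiliser of a partition or of a rectangular grid, and the rectangular case was taken further in~\cite{grids}. Grids of arbitrary dimension were treated by Alavi, Amarra, Daneshkhah, Devillers and Praeger~\cite{AADDP}. Our purpose is to give short, self-contained proofs of the two main theorems of that paper.

We keep the notation of~\cite{AADDP}. Let $s\geq2$ and $I=\{1,\dots,s\}$, let $\E_1,\dots,\E_s$ be finite sets of sizes $e_i\geq2$, and put
\[
\PP=\E_1\times\dots\times\E_s,\qquad v=|\PP|,\qquad G=\Sym(\E_1)\times\dots\times\Sym(\E_s),
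\]
where $G$ acts on $\PP$ coordinatewise. A permutation group is \emph{$s$-grid-imprimitive} if, after a suitable labelling of its points, it is a subgroup of such a group $G$. A \emph{$2$-$(v,k,\lambda)$ design} is a set of $k$-subsets (\emph{blocks}) of a $v$-set of points such that any two distinct points lie in exactly $\lambda$ blocks. As usual we assume throughout that $2\leq k<v$ (see Remark~\ref{r:trivial}).

\begin{definition}
Let $B$ be a $k$-subset of $\PP$. For $H\leq G$, the incidence structure $\D(B,H)$ has point set $\PP$ and block set $B^H=\{B^h\mid h\in H\}$. For $J\subsetneq I$, write
\[
\E_J=\prod_{i\in J}\E_i\qquad\text{and}\qquad c_J=\prod_{i\in I\setminus J}e_i,
\]
where $\E_\varnothing$ has one element. The \emph{array function} $\chi_B$ assigns to $\delta_J\in\E_J$ the number $(\delta_J)\chi_B$ of points of $B$ whose projection to $\E_J$ is $\delta_J$.
\end{definition}

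The first result is the criterion \cite[Theorem 1.3]{AADDP}.

\begin{theorem}\label{t:crit}
Let $\PP$ and $G$ be as above, and let $B$ be a $k$-subset of $\PP$.
\begin{enumerate}[\rm (a)]
\item $\D(B,G)$ is a $2$-design if and only if
\begin{equation}\label{e:crit}
\sum_{\delta_J\in\E_J}\big((\delta_J)\chi_B\big)^2=k+\frac{k(k-1)}{v-1}\,(c_J-1)
\qquad\text{whenever }\varnothing\neq J\subsetneq I.
\end{equation}
\item If $H\leq G$ and $\D(B,H)$ is a $2$-$(v,k,\lambda)$ design, then
\begin{enumerate}[\rm (i)]
\item $H$ is point-transitive;
\item the equations \eqref{e:crit} hold; and
\item $\lambda=\frac{k(k-1)}{v(v-1)}\,|H:H_B|$, where $H_B$ is the stabiliser of the set $B$ in $H$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof in \cite[Section 4]{AADDP} starts from the orbit criterion \cite[Proposition 1.3]{CP93}. It finds, by inclusion and exclusion, how many pairs of points of $B$ lie in each $G$-orbit, and then removes the resulting alternating sums by two identities and an induction. Amarra, Devillers and Praeger \cite[Theorem 1.2]{ADP} have since extended the criterion to generalised wreath products. Their conditions are again alternating sums, and for a grid they are the intermediate equations of \cite[Corollary 4.4]{AADDP}.

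We read \eqref{e:crit} directly. The equation for $J$ says that the pairs of points which agree on $J$ lie, \emph{on average}, in the right number of blocks. If some pair lies in the wrong number of blocks, then such a pair agreeing in as many coordinates as possible spoils one of these averages. No orbit length, alternating sum or binomial identity is needed. Both ingredients are standard: counting the pairs inside the classes of an invariant partition goes back to \cite{DD,CP93}, and the maximality argument is the triangularity that underlies M\"obius inversion~\cite{Rota}.

The second main theorem, \cite[Theorem 1.4]{AADDP}, asserts that there are infinitely many block-transitive, $s$-grid-imprimitive $2$-designs for $s=3$, and at least one for $s=4$. It is proved there by a recursive construction with tabulated base blocks. We prove a stronger statement, which also answers \cite[Question 1.5(a),(b)]{AADDP}.

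\begin{theorem}\label{t:exist}
For every $s\geq2$, infinitely many $2$-designs admit a block-transitive, $s$-grid-imprimitive automorphism group. They may be chosen of the form $\D(B,G)$.
\end{theorem}

The point is that the translations of a direct product of $s$ groups preserve an $s$-dimensional grid, so any difference set in such a product will serve as $B$. The difference sets we use are classical; see Menon~\cite{Menon} and Kantor~\cite{Kantor}.

Finally, although this is not needed for the two theorems above, we answer \cite[Question 1.6]{AADDP} in the negative. Recall that a \emph{flag} is an incident point-block pair.

\begin{theorem}\label{t:flag}
If $s\geq3$, then no $2$-design admits a flag-transitive, $s$-grid-imprimitive automorphism group.
\end{theorem}

\section{A double count for $\D(B,H)$}

In this section and the next, a \emph{pair} is an ordered pair $\omega=(\alpha,\beta)$ of distinct points of $\PP$. Its \emph{agreement set} is $A(\omega)=\{i\in I\mid\alpha_i=\beta_i\}$, a proper subset of $I$. For $J\subsetneq I$ let
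\[
R_J=\{\omega\mid J\subseteq A(\omega)\}.
\]
This set of pairs is $G$-invariant, and $|R_J|=v(c_J-1)$.

Given $B$ and $H\leq G$, let $b=|H:H_B|$ be the number of blocks of $\D(B,H)$, let $\lambda(\omega)$ be the number of blocks containing both points of $\omega$, and put
\[
\mu=\frac{k(k-1)}{v(v-1)}\,b .
\]

\begin{lemma}\label{l:count}
For each $J\subsetneq I$,
\begin{equation}\label{e:count}
\sum_{\omega\in R_J}\big(\lambda(\omega)-\mu\big)
=b\left(\sum_{\delta_J\in\E_J}\big((\delta_J)\chi_B\big)^2-k-\frac{k(k-1)}{v-1}\,(c_J-1)\right).
\end{equation}
For $J=\varnothing$ both sides are zero.
\end{lemma}

\begin{proof}
The sum $\sigma=\sum_{\delta_J}((\delta_J)\chi_B)^2$ counts the elements $(\alpha,\beta)$ of $B\times B$ with $\alpha$ and $\beta$ agreeing on $J$, and $k$ of these have $\alpha=\beta$. Thus $B$ contains $\sigma-k$ pairs from $R_J$. Since $R_J$ is $H$-invariant, so does every block, and hence $\sum_{\omega\in R_J}\lambda(\omega)=b(\sigma-k)$. Subtracting $\mu|R_J|=\mu v(c_J-1)$ gives \eqref{e:count}. If $J=\varnothing$, then $\sigma=k^2$ and $c_J=v$, so the right side is zero.
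\end{proof}

\section{The criterion for a $2$-design}

\begin{proof}[Proof of Theorem \ref{t:crit}(b)]
Here $\lambda(\omega)=\lambda$ for every pair $\omega$. Lemma~\ref{l:count} with $J=\varnothing$ gives $\lambda=\mu$, which is (iii). The left side of \eqref{e:count} is then zero for every $J$, which is (ii).

Part (i) is due to Block~\cite{Block}, and we include a direct argument. Each point lies in $r=\lambda(v-1)/(k-1)$ blocks, and $r>\lambda$. Let $\Delta$ be an $H$-orbit on points. All blocks meet $\Delta$ in the same number $m$ of points. For a fixed point $\alpha$, count the flags $(\beta,B')$ with $\beta\in\Delta$ and $\alpha\in B'$. This gives
\[
rm=\begin{cases}\lambda|\Delta|+r-\lambda&\text{if }\alpha\in\Delta,\\ \lambda|\Delta|&\text{if }\alpha\notin\Delta.\end{cases}
\]
As $r\neq\lambda$, the two cases cannot both occur, so $\Delta=\PP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit}(a)]
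Necessity is part (b)(ii) with $H=G$. Conversely, assume \eqref{e:crit} and take $H=G$ in Lemma~\ref{l:count}. Then
\begin{equation}\label{e:zero}
\sum_{\omega\in R_J}\big(\lambda(\omega)-\mu\big)=0\qquad\text{for all }J\subsetneq I.
\end{equation}
Suppose that $\lambda(\omega_0)\neq\mu$ for some pair $\omega_0$. Choose $\omega_0$ so that $J=A(\omega_0)$ is as large as possible, and consider any $\omega\in R_J$.
\begin{itemize}
\item If $A(\omega)\supsetneq J$, then $\lambda(\omega)=\mu$ by the choice of $\omega_0$.
\item If $A(\omega)=J$, then some element of $G$ maps $\omega_0$ to $\omega$, since each $\Sym(\E_i)$ is $2$-transitive. Hence $\lambda(\omega)=\lambda(\omega_0)$.
\end{itemize}
So the sum in \eqref{e:zero} is a positive multiple of $\lambda(\omega_0)-\mu\neq0$, a contradiction. Therefore every pair lies in exactly $\mu$ blocks, and $\D(B,G)$ is a $2$-design.
\end{proof}

\begin{remark}\label{r:trivial}
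The assumption $2\leq k<v$ was used only for part (b)(i), which fails without it: take $B=\PP$ and $H=1$. The other arguments apply to every $k$, provided that $\lambda=0$ is allowed when $k\leq1$.
\end{remark}

\section{Infinite families in every dimension}

\begin{construction}\label{c:quad}
Let $s,n\geq2$, and let $m_1,\dots,m_s$ be positive integers with sum $2n$. Take $\E_i=\F_2^{m_i}$, so that $\PP=\F_2^{2n}$, and define
\[
Q(x)=x_1x_2+x_3x_4+\dots+x_{2n-1}x_{2n},\qquad B=\{x\in\PP\mid Q(x)=1\}.
\]
Let $T$ be the group of translations of $\PP$. A translation acts on each factor $\E_i$ separately, so $T\leq G$.
\end{construction}

\begin{proposition}\label{p:quad}
In Construction~\ref{c:quad}, both $\D(B,T)$ and $\D(B,G)$ are $2$-designs with $v=4^n$ and $k=2^{2n-1}-2^{n-1}$.
\end{proposition}

\begin{proof}
The value of $k$ follows from $v-2k=\sum_x(-1)^{Q(x)}=(1+1+1-1)^n=2^n$, and it satisfies $2\leq k<v$. Let $\alpha\neq\beta$ be points and put $\gamma=\alpha+\beta\neq0$. Then
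\[
Q(\alpha+t)+Q(\beta+t)=Q(\alpha)+Q(\beta)+\sum_{j=1}^n\big(\gamma_{2j}t_{2j-1}+\gamma_{2j-1}t_{2j}\big)
\]
is a nonconstant affine function of $t\in\PP$, so it equals $1$ for exactly $v/2$ vectors $t$. In particular $B+\alpha\neq B+\beta$, so the $v$ translates of $B$ are distinct. Moreover, exactly $v/2$ of the translates $B+t$ contain precisely one of $\alpha$ and $\beta$. Since each point lies in $k$ translates, the number containing both is $(2k-v/2)/2=k-v/4$.

Thus $\D(B,T)$ is a $2$-design. By Theorem~\ref{t:crit}(b)(ii) and (a), so is $\D(B,G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Given $s$, Construction~\ref{c:quad} can be carried out for every $n\geq s$. The group $G$ is $s$-grid-imprimitive and is block-transitive on $\D(B,G)$. By Proposition~\ref{p:quad} this is a $2$-design on $4^n$ points, so different values of $n$ give non-isomorphic designs.
\end{proof}

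The examples in \cite[Section 7]{AADDP} depend on an integer $p\geq2$, and use the grid with
\begin{equation}\label{e:grid}
e_1=p^2+p+1,\qquad e_i=q_i^2-q_i+1\quad(2\leq i\leq s),\qquad\text{where }q_i=p^{2^{i-2}}.
\end{equation}
When $p$ is a prime power, the same idea gives examples on this grid in every dimension. We use Singer's theorem~\cite{Singer}: for each prime power $q$, the projective plane $\PG(2,q)$ has a cyclic automorphism group of order $q^2+q+1$ which is regular on points and on lines. These groups are a well-known source of line-transitive, point-imprimitive examples; see for instance~\cite{BCP}.

\begin{proposition}\label{p:singer}
Let $p$ be a prime power, let $s\geq2$, and let the $e_i$ be as in \eqref{e:grid}. Then there is a $2$-design $\D(B,G)$ with $v=q^2+q+1$ and $k=q+1$, where $q=p^{2^{s-1}}$.
\end{proposition}

\begin{proof}
Put $q_{s+1}=q$. The identity $(x^2+x+1)(x^2-x+1)=x^4+x^2+1$ shows inductively that $e_1\cdots e_{i-1}=q_i^2+q_i+1$ for $2\leq i\leq s+1$. For $i\leq s$ this product differs from $e_i$ by $2q_i$, and $e_i$ is coprime to $2q_i$. So the $e_i$ are pairwise coprime, with product $v$, and $\Z_v\cong\Z_{e_1}\times\dots\times\Z_{e_s}$. By Singer's theorem we may identify the points of $\PG(2,q)$ with this group so that the lines are the translates of one line $B$. The translations lie in $G$, so Theorem~\ref{t:crit}(b)(ii) and (a) show that $\D(B,G)$ is a $2$-design.
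\end{proof}

\begin{remark}
For $p=2$ and $s=4$ we obtain blocks of size $257$ in a $7\times3\times13\times241$ grid, as in \cite[Example 7.10]{AADDP}. We do not claim that the designs are isomorphic. The family with $s=3$ in \cite[Proposition 7.9]{AADDP} also allows values of $p$ that are not prime powers. Proposition~\ref{p:singer} does not cover these, and Theorem~\ref{t:exist} does not require them.
\end{remark}

\section{Flag-transitivity}

The arithmetic in this section starts from a known relation for flag-transitive, point-imprimitive designs; see \cite[Lemma 5]{DP} and \cite[Proposition 6.2]{AADDP}. We derive it from \eqref{e:crit} and apply it to the shortest side of the grid.

\begin{proof}[Proof of Theorem \ref{t:flag}]
Suppose that $s\geq3$ and that $H\leq G$ is flag-transitive on a $2$-design with point set $\PP$. For any block $B$, the design is $\D(B,H)$, and $H_B$ is transitive on $B$. We may assume that $d=e_1$ is the least of the $e_i$. Then $c=e_2\cdots e_s$ satisfies $v=cd$ and $c\geq d^2$.

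Let $m\leq d$ be the number of different first coordinates of points of $B$. As $H_B$ is transitive on $B$, each of them occurs the same number $\ell$ of times, and $k=m\ell$. By Theorem~\ref{t:crit}(b)(ii), equation \eqref{e:crit} holds for $J=\{1\}$, and its left side is $m\ell^2=k\ell$. Dividing by $k$ gives $(\ell-1)(cd-1)=(m\ell-1)(c-1)$, that is,
\begin{equation}\label{e:flag}
\ell c(d-m)+\ell(m-1)=c(d-1).
\end{equation}
If $m=d$, then $\ell=c$ and $k=v$. If $m=1$, then $\ell=1$ and $k=1$. Both are excluded, so $1<m<d$. Now \eqref{e:flag} shows that $\ell<d$, and that $c$ divides the positive integer $\ell(m-1)$. Hence $c\leq\ell(m-1)<d^2$, a contradiction.
\end{proof}

\end{document}
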